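\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Oo{{\mathcal O}}
\def\Ii{{\mathcal I}}
\def\Jj{{\mathcal J}}
\def\Pic{\operatorname{Pic}}
\def\Proj{\operatorname{Proj}}
\def\Sym{\operatorname{Sym}}
\def\rank{\operatorname{rank}}
\def\chara{\operatorname{char}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Huge Grothendieck groups from one blow-up]
{Huge Grothendieck groups from one toric blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The blow-up of $\PP^n$, $n\geq3$, along a triple line in a plane
is a projective simplicial toric variety. Its Grothendieck group
of vector bundles maps onto the Picard group of the triple line,
which contains the additive group of the ground field. This gives
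a short proof of Gubeladze's theorem on toric varieties with huge
Grothendieck group.
\end{abstract}

\maketitle

\section{Introduction}

For a simplicial toric variety $X$ over a field $k$ of
characteristic $0$, the Grothendieck group $G_0(X)$ of coherent
sheaves has finite rank, and it was once expected to agree
rationally with the Grothendieck group $K_0(X)$ of vector bundles;
see \cite{BV} and the introduction to \cite{G}. Gubeladze \cite{G}
disproved this. Assuming $\dim_{\QQ}k=\infty$, he found in every
dimension $n\geq3$ projective simplicial toric varieties with
$\rank K_0(X)\geq\dim_{\QQ}k$. We give a new proof of his theorem
that uses no $K$-group other than $K_0$.

The proof in \cite{G} combines the Mayer--Vietoris sequence of
Thomason and Trobaugh, the action of Witt vectors on the
$K$-theory of graded rings, and a nonvanishing theorem for $SK_1$
of monoid rings. Corti\~nas, Haesemeyer, Walker and Weibel
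\cite[Example 5.10]{CHWW} later gave a shorter computation for a
threefold. It rests on their comparison of $K$-theory with cyclic
homology and its $cdh$-fibrant version, and on Danilov's sheaves
of differentials. Their method was applied to further toric
threefolds in \cite{GK}. Both \cite{G} and \cite{CHWW} first treat
a union of two affine charts and then compactify it.

Here the examples are projective from the start. A curve defined
by monomials can have a large Picard group if it is not reduced,
and blowing it up transfers this group to $K_0$ of a toric
variety. Theorem \ref{main} obtains infinitely many examples in
each dimension $n\geq3$ in this way. The only theorem of
$K$-theory that we quote is the projective bundle theorem for
$K_0$.

The ingredients are classical. That blowing up a curve in a
threefold contributes the Jacobian of the curve is familiar from
Clemens and Griffiths \cite{CG}. Proposition \ref{onto} is a piece
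of the blow-up formula for regular embeddings
\cite[Exp.~VII]{SGA6}, \cite{T}; we prove it directly by an
elementary transformation in the sense of Maruyama \cite{M}.
Lemma \ref{pic} is the usual computation for a square-zero
thickening \cite[Exercise III.4.6]{H}. Our contribution is the
choice of the center, which makes these facts yield Gubeladze's
theorem. We have not seen this observation recorded.

We use the following conventions. The field $k$ is arbitrary
unless stated otherwise. Toric varieties are normal. A vector
bundle is a locally free sheaf of finite rank, and
$\det:K_0\to\Pic$ is the homomorphism given by top exterior
powers. For an abelian group $A$ we write
$\rank A=\dim_{\QQ}(A\otimes\QQ)$.

\section{Basic construction}

Fix integers $n\geq3$ and $d\geq3$. Let $x_0,\ldots,x_n$ be the
coordinates on $\PP^n_k$, and consider the closed subscheme
$$
B=\{x_2^d=x_3=\cdots=x_n=0\}\subset\PP^n .
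$$
It is the line $\ell=\{x_2=0\}$ in the plane
$\PP^2=\{x_3=\cdots=x_n=0\}$, taken with multiplicity $d$. Let
$$
\pi:X=X_{n,d}\to\PP^n
$$
be the blow-up along $B$.

\begin{lemma}\label{toric}
$X$ is a projective simplicial toric variety of dimension $n$.
\end{lemma}

\begin{proof}
As a blow-up of $\PP^n$, the scheme $X$ is integral and projective
of dimension $n$. The center is defined by monomials, so the torus
of $\PP^n$ is a dense open subset of $X$ and acts on $X$. It
remains to cover $X$ by invariant charts defined by simplicial
cones.

The affine spaces $\{x_i\neq0\}$ with $i\geq2$ miss $B$ and are
unchanged. The charts $\{x_0\neq0\}$ and $\{x_1\neq0\}$ are
symmetric, so consider the first, with coordinates $t=x_1/x_0$,
$y=x_2/x_0$ and $z_i=x_i/x_0$ for $3\leq i\leq n$. The blow-up of
the ideal $(y^d,z_3,\ldots,z_n)$ is covered by the spectra of
$$
k[t,y,z_3/y^d,\ldots,z_n/y^d]\quad\text{and}\quad
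k[y,z_j,y^d/z_j][t,\ z_i/z_j\ (i\neq j)],\quad 3\leq j\leq n .
$$
The first ring is a polynomial ring. The others are polynomial
rings over $k[y,z_j,y^d/z_j]$. This last ring is spanned by all
monomials $y^az_j^b$ with $a\geq0$ and $a+db\geq0$, so it is the
ring of lattice points of a two-dimensional cone. Hence every
chart is normal and simplicial.
\end{proof}

The charts also show that $X$ is singular, and that all its
singularities are transversally of type $A_{d-1}$. So different
values of $d$ give non-isomorphic varieties.

Let $E=\pi^{-1}(B)$ be the exceptional divisor, an effective
Cartier divisor on $X$, and let $p:E\to B$ be the projection. The
ideal sheaf $\Ii$ of $B$ is locally generated by a regular
sequence of length $n-1$. Therefore $\Ii/\Ii^2$ is a vector bundle
of rank $n-1$ on $B$, and
$$
E=\Proj\Sym(\Ii/\Ii^2),\qquad \Oo_X(-E)|_E=\Oo_E(1);
$$
see \cite[Appendix B.6 and B.7]{F}.

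\section{Line bundles on the center}

\begin{lemma}\label{pic}
$\Pic(B)$ contains a subgroup isomorphic to the additive group
$k^{d-2}$.
\end{lemma}

\begin{proof}
Let $B'\subset B$ be the plane curve $x_2^{d-1}=0$. Its ideal
sheaf in $\Oo_B$ is
$$
\Jj\cong\Oo_{\PP^2}(1-d)/\Oo_{\PP^2}(-d)\cong\Oo_\ell(1-d).
$$
Since $\Jj^2=0$, the map $f\mapsto1+f$ gives an exact sequence
$$
0\to\Jj\to\Oo_B^*\to\Oo_{B'}^*\to1 .
$$
We have $H^0(B',\Oo_{B'})=k$ because $H^1(\PP^2,\Oo(1-d))=0$. Thus
the global units on $B'$ are constants, and they lift to $B$. By
the cohomology sequence, $H^1(\ell,\Oo_\ell(1-d))\cong k^{d-2}$
injects into $H^1(B,\Oo_B^*)=\Pic(B)$.
\end{proof}

\section{Vector bundles on the blow-up}

We recall the projective bundle theorem
\cite[Exp.~VI, Th\'eor\`eme 1.1]{SGA6}, \cite[\S8, Theorem 2.1]{Q}.
Let $N$ be a vector bundle of rank $r\geq1$ on a noetherian scheme
$S$, not necessarily reduced, and let $q:P=\Proj\Sym N\to S$ be the
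projection. Then every element of $K_0(P)$ can be written uniquely
as $\sum_{i=0}^{r-1}q^*(\alpha_i)[\Oo_P(i)]$ with
$\alpha_i\in K_0(S)$.

\begin{proposition}\label{onto}
There is a surjective homomorphism $\varphi:K_0(X)\to\Pic(B)$.
\end{proposition}

\begin{proof}
For $\xi\in K_0(X)$ write
$$
\xi|_E=\sum_{i=0}^{n-2}p^*(\alpha_i)[\Oo_E(i)],\qquad
\alpha_i\in K_0(B).
$$
Since $n\geq3$, the coefficient $\alpha_1$ is present. Put
$\varphi(\xi)=\det\alpha_1$. By uniqueness of the coefficients,
$\varphi$ is a homomorphism.

Let $L$ be a line bundle on $B$. For $m$ large, $L(m)$ is
generated by global sections. So there is a surjection $V|_B\to L$
with $V=\Oo_{\PP^n}(-m)^{\oplus s}$ for some $s$. Its kernel $W$
is a vector bundle on $B$. Define
$$
F=\ker\big(\pi^*V\longrightarrow(\pi^*V)|_E=p^*(V|_B)
\longrightarrow p^*L\big).
$$
Away from $E$ we have $F=\pi^*V$. Near a point of $E$, choose a
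local equation $e$ of $E$ and a basis $v_1,\ldots,v_s$ of $\pi^*V$
such that $v_2,\ldots,v_s$ restrict to a basis of $p^*W$. Then
$ev_1,v_2,\ldots,v_s$ is a basis of $F$. Thus $F$ is a vector
bundle on $X$.

The chain $F(-E)\subset(\pi^*V)(-E)\subset F$ has successive
quotients
$$
(\pi^*V/F)(-E)=p^*L\otimes\Oo_E(1)\qquad\text{and}\qquad
F/(\pi^*V)(-E)=p^*W .
$$
Since $F|_E=F/F(-E)$, we get
$$
[F|_E]=p^*[W]+p^*[L]\,[\Oo_E(1)]\quad\text{in }K_0(E).
$$
Hence $\alpha_1=[L]$ and $\varphi([F])=L$.
\end{proof}

\begin{theorem}\label{main}
Let $\chara k=0$. For each $n\geq3$ there are infinitely many
$n$-dimensional projective simplicial toric $k$-varieties $X$ with
$\rank K_0(X)\geq\dim_{\QQ}k$, namely the $X_{n,d}$ with $d\geq3$.
\end{theorem}

\begin{proof}
By Lemma \ref{toric}, $X=X_{n,d}$ is projective, simplicial and
toric. By Proposition \ref{onto} and Lemma \ref{pic},
\[
\rank K_0(X)\geq\rank\Pic(B)\geq\rank k^{d-2}\geq\dim_{\QQ}k.
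\qedhere
\]
\end{proof}

\begin{example}\label{ex}
Take $n=d=3$. The fan of $X$ is the fan of $\PP^3$, with rays
through $e_1,e_2,e_3,-e_1-e_2-e_3$, subdivided along the ray
through $e_2+3e_3$. The subgroup of Lemma \ref{pic} consists of
the line bundles $L_\lambda$, $\lambda\in k$, with transition
function $1+\lambda y^2/t$ between the two charts of $B$.

The powers of $x_2$ filter $L_\lambda(1)$ with quotients
$\Oo_\ell(1)$, $\Oo_\ell$ and $\Oo_\ell(-1)$. None of these has
$H^1$, so the two generating sections of $\Oo_\ell(1)$ lift to
sections of $L_\lambda(1)$. The lifts generate $L_\lambda(1)$ by
Nakayama's lemma. The construction in Proposition \ref{onto} now
gives vector bundles of rank two,
$$
F_\lambda=\ker\big(\Oo_X^{\oplus2}\to p^*(L_\lambda(1))\big),
\qquad\text{with}\quad\varphi([F_\lambda]-[F_0])=L_\lambda .
$$
If $\chara k=0$ and $\lambda$ runs through a $\QQ$-basis of $k$,
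the classes $[F_\lambda]-[F_0]$ are therefore linearly independent
in $K_0(X)$.
\end{example}

\end{document}
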